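\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oC}{\overline{C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pr}{\mathrm{pr}}

\title{Pitman's theorem at level zero and reduced Brownian motion}
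\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Pitman transforms of a finite reflection group map a Brownian motion started at the origin to a Brownian motion in the Weyl chamber. We extend this theorem to arbitrary starting points and to all affine Weyl groups acting at level zero. The image unfolds into a diffusion which meets each wall at most once and is driven by the volume polynomials of Schubert varieties. We express its transition kernel in terms of equivariant Schubert classes. In affine type, it is also a Markov process in the size of the alcove: it follows the weak order in time and the strong order in scale. Finally, the Toda lattice yields its long time behaviour. Started at the origin, it has velocity $-6\rho$ for the unit alcove, and Gaussian fluctuations with variances $3(m+1)/(2m+3)$, where $m$ runs over the exponents.
\end{abstract}

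\maketitle

\tableofcontents

\section{Introduction}

Littelmann's model \cite{Lit} realises crystals as sets of paths, on which the root operators act by reflecting suitable pieces. Its simplest instance appeared in probability theory long before crystals did. Pitman \cite{Pit} proved that if $B$ is a real Brownian motion, then $B_t-2\inf_{s\le t}B_s$ is a three-dimensional Bessel process. Biane, Bougerol and O'Connell \cite{BBO1,BBO2} recognised in this formula the map sending a path to the top of its $\mathfrak{sl}_2$-string, and extended the theorem to every finite reflection group. The highest weight path of a Brownian motion started at the origin is a Brownian motion in the Weyl chamber, and the conditional law of $B_t$ given this path is a Duistermaat--Heckman measure. We refer to \cite{LLP} for the case of random walks.

\medskip

An affine root system has crystals of positive level and crystals of level zero, and therefore gives rise to two Brownian problems. The first concerns space-time Brownian motion. It was solved in type $A_1^{(1)}$ by Bougerol and Defosseux \cite{BD}, see also \cite{Def,DH}. This article deals with the second, in which an ordinary Brownian motion plays the role of a large tensor power of a Kirillov--Reshetikhin crystal. Our starting point is the last section of \cite{GL}. There, Gerber and Lecouvey interpret Pitman's $2M-X$ transform by means of the promotion operator, generalise it to type $A_{n-1}^{(1)}$, prove that its iterates stabilise on lattice paths, and leave its probabilistic study open. Up to a rotation, these iterates are products of the Pitman transforms attached to all the nodes of the affine Dynkin diagram, the affine wall passing through the origin. We shall move this wall so that the alcove has size $h>0$, which amounts to tensoring with a highest weight vertex of level $h$. The iterates then stabilise on Brownian paths, and we determine the law of their limit in every type.

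\medskip

The answer is already visible for the interval $[0,h]$. Apply alternately the Pitman transforms at $0$ and at $h$ to a Brownian motion started at $0$. The limit $\eta$ is a Bessel process until it reaches $h$. After this time, $h-\eta$ is a new Bessel process until $\eta$ returns to $0$, and so on. By unfolding $\eta$, one obtains a process on the line which crosses the multiples of $h$ one after the other and never returns to any of them.

\medskip

In general, let $W$ be a finite reflection group or an affine Weyl group with fundamental domain $\oC$, and let $B$ be a Brownian motion started anywhere in $\oC$. On each bounded time interval, finitely many Pitman transforms map $B$ to a path $\eta$ in $\oC$. The facets visited by $\eta$ spell a reduced word for an element $w_t\in W$. Our main result, Theorem \ref{thm_main}, states that
\[
d\eta_t=d\beta_t+\nabla\log V_{w_t}(\eta_t)\,dt
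\qquad\text{and}\qquad
\EE\big[f(B_t)\mid \eta_s,\ s\le t\big]=\frac{D_{w_t}f(\eta_t)}{V_{w_t}(\eta_t)}.
\]
Here $\beta$ is a Brownian motion, $D_w$ is a continuous Demazure operator and $V_w=D_w1$. In the crystallographic case, $V_w$ is the volume polynomial of a Schubert variety and $D_w$ is integration against its Duistermaat--Heckman measure. The theorem of \cite{BBO1,BBO2} is the case where $w_t$ is constantly equal to the longest element. To our knowledge, the general statement is new even for finite groups of rank at least two.

We call the unfolded process $Z_t=w_t\eta_t$ the \emph{reduced Brownian motion}. It turns out to be exactly solvable in three ways. Its transition kernel is an alternating sum of Karlin--McGregor type, in which equivariant Schubert classes act as differential operators (Theorem \ref{thm_kernel}). At a fixed time, it is a Markov process in the variable $h$, which jumps along Bruhat covers at explicit rates (Theorem \ref{thm_level}). Lastly, it satisfies a law of large numbers and a central limit theorem, with constants given by uniform formulas in terms of $\rho$ and of the exponents (Theorem \ref{thm_clt}).

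\medskip

Several known constructions have guided us. The tensor product of a highest weight vertex and a Demazure crystal is a union of Demazure crystals \cite{LLM,Jos2}, a fact which underlies the Demazure flags of level zero modules \cite{Nao}. Theorems \ref{thm_main} and \ref{thm_level} can be seen as Brownian counterparts of these decompositions. Their proofs do not go through a scaling limit, however. The main step is a cancellation lemma which lets us restart the process each time it meets a wall. The process $Z$ is a continuous relative of Lam's reduced random walk \cite{Lam}, whose direction is computed in classical types in \cite{AALP}; a central limit theorem for non-reduced alcove walks appears in \cite{DJM}. The roles played here by the weak and strong orders mirror the dual graded graphs of Lam and Shimozono \cite{LS1}. The link between affine Schubert varieties and the Toda lattice goes back to Peterson, see \cite{BFM,LS2}, and we derive directly the part of it that we need.

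\medskip

Section \ref{sec_prelim} collects the deterministic material on Pitman transforms and Demazure operators. In Section \ref{sec_pitman}, we construct the reduced Brownian motion, prove the main theorem and relate it to the transform of \cite{GL}. The transition kernel is computed in Section \ref{sec_kernel}, and Section \ref{sec_level} describes the dependence on the level. Section \ref{sec_toda} is devoted to the limit theorems.

\section{Pitman transforms and Demazure operators}\label{sec_prelim}

\subsection{Euclidean reflection groups}

Let $E$ be a Euclidean space of dimension $r$ and $\Phi\subset E$ a reduced root system with simple roots $\al_1,\ldots,\al_r$. Write $W_0$ for its reflection group, $w_0$ for the longest element and $\al^\vee=2\al/\ip{\al}{\al}$. Set $a_i(x)=\ip{\al_i}{x}$ for $1\le i\le r$. We treat two situations simultaneously.
\begin{enumerate}
\item In the \emph{finite case}, $\Phi$ need not be crystallographic and $I=\{1,\ldots,r\}$.
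\item In the \emph{affine case}, $\Phi$ is irreducible and crystallographic with highest root $\tilde\al$. We fix a \emph{level} $h>0$ and set $I=\{0,\ldots,r\}$, $\al_0=-\tilde\al$ and $a_0(x)=h-\ip{\tilde\al}{x}$.
\end{enumerate}
The reflections $s_i(x)=x-a_i(x)\al_i^\vee$, $i\in I$, generate a Coxeter group $W$. We denote by $\ell$ its length, by $\le$ the Bruhat order and by $\lessdot$ the covering relation. The reflecting hyperplanes are called \emph{walls}. In the affine case, they have equations $\ip{\al}{x}=kh$ with $\al\in\Phi$ and $k\in\mathbb Z$.

For $J\subseteq I$, let $C_J=\{x\mid a_i(x)>0\text{ for all } i\in J\}$, and put $C=C_I$. The sets $wC$ are the \emph{alcoves}. The \emph{facet} $F_i$ is defined by $a_i=0$ and $a_j>0$ for $j\ne i$. The stabiliser of $x\in\oC$ is the finite parabolic subgroup $W_J$ with $J=J(x)=\{i\mid a_i(x)=0\}$, whose longest element is denoted by $w_J$.

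It will be useful to make the action linear. Put $\widehat E=E$ in the finite case. In the affine case, put $\widehat E=E\times\R$, identify $E$ with $E\times\{h\}$ and its directions with $E\times\{0\}$, and set $\Lambda_0=(0,1)$. The $a_i$ become linear forms on $\widehat E$. The forms $b=a_i\circ w$ which are positive on $C$ are the \emph{positive roots} of $W$, and $s_b$ denotes the corresponding reflection.

\subsection{Folding a path}

A \emph{path} is a continuous map $\pi:[0,T]\to E$ with $\pi(0)\in\oC$. It is \emph{dominant} if it stays in $\oC$. For $i\in I$, the \emph{Pitman transform} $\cP_i$ is given by
\[
\cP_i\pi(t)=\pi(t)-\min\Big(0,\inf_{s\le t}a_i(\pi(s))\Big)\al_i^\vee .
\]
After inserting in front of $\pi$ the segment joining the origin of $\widehat E$ to $\pi(0)$, this is the transform of \cite[Section 2]{BBO1}. Thus the $\cP_i$ are continuous idempotents satisfying the braid relations, and their products are the operators $\cP_w$, $w\in W$, defined by reduced words.

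\begin{lem}\label{lem_confluence}
Assume that $\eta=\cP_w\pi$ is dominant and let $j\in I$. Then $\cP_{w'}\cP_j\pi=\eta$, where $w'=w_0$ in the finite case and $w'=w$ in the affine case.
\end{lem}

\begin{proof}
The finite case follows from $\cP_{w_0}\cP_j=\cP_{w_0}=\cP_{w_0}\cP_w$. In the affine case, $\widehat E$ is the quotient of the real weight space of an affine Kac--Moody algebra by its null root. The simple coroots are the $a_i$ and the simple roots lift the $\al_i^\vee$. We lift our paths to this space, where they start at $0$, and keep the same notation. For $u\ge0$, put
\[
L_i^u\pi(t)=\pi(t)-\min\Big(u,\ \inf_{[t,T]}a_i\circ\pi-\inf_{[0,T]}a_i\circ\pi\Big)\al_i^\vee .
\]
Let $w=s_{i_k}\cdots s_{i_1}$ be reduced. By \cite[Proposition 2.2(iv)]{BBO1}, we have $\pi=L_{i_1}^{u_1}\cdots L_{i_k}^{u_k}\eta$ for some $u_1,\ldots,u_k\geq 0$. It thus suffices to prove that
\[
\cP_w\cP_jL_{i_1}^{u_1}\cdots L_{i_k}^{u_k}\eta=\eta
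\]
for every dominant $\eta$ and all $u_p\ge0$. Both sides are continuous and positively homogeneous in $(\eta,u_1,\ldots,u_k)$. We may therefore assume that the $u_p$ are integers and that $\eta$ is piecewise linear with integral vertices.

Littelmann's operators $e_i,f_i$ then generate from $\eta$ a copy of the highest weight crystal $B(\eta(T))$ \cite{Lit,Jos1,Kas2}. On this crystal, $L_i^u$ acts on each vertex by a power of $f_i$, and $\cP_i$ by the largest possible power of $e_i$ \cite[Section 2.2]{BBO1}. Let $B_p$ be the Demazure crystal consisting of the vertices $f_{i_p}^{m_p}\cdots f_{i_k}^{m_k}\eta$. It is stable under every $e_i$ by \cite[Proposition 3.2.3]{Kas1}. Hence $\cP_jB_1\subseteq B_1$ and $\cP_{i_p}B_p=\cP_{i_p}B_{p+1}\subseteq B_{p+1}$. Since $B_{k+1}=\{\eta\}$, the identity follows.
\end{proof}

\begin{defi}
A path $\pi$ is \emph{foldable} if $\cP_w\pi$ is dominant for some $w\in W$. This dominant path is then denoted by $\cP\pi$.
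\end{defi}

Dominant paths are fixed by the $\cP_i$. Repeated use of Lemma \ref{lem_confluence} therefore shows that $\cP\pi$ does not depend on $w$. It also shows that $\pi$ is foldable if and only if $\cP_j\pi$ is, and that
\begin{equation}\label{eq_absorb}
\cP\cP_j=\cP .
\end{equation}
The map $\cP$ is measurable and commutes with restriction to $[0,t]$. Moreover, if $\pi$ is dominant on $[0,\delta]$, then each $\cP_i$ leaves this part unchanged and acts on $\pi(\delta+\cdot)$ as on a separate path. The same is true of $\cP$. We refer to this property as \emph{locality}.

For a word $\bi=(i_1,\ldots,i_k)$ on $I$, let $\Omega_\bi$ be the set of dominant paths whose visits to $\partial C$ during $(0,T]$ occur at exactly $k$ times $\sigma_1<\cdots<\sigma_k<T$, in the facets $F_{i_1},\ldots,F_{i_k}$ respectively.

\begin{lem}\label{lem_algorithm}
If $\pi$ starts at $x$ and $\cP\pi\in\Omega_\bi$, then $\cP\pi=\cP_{i_k}\cdots\cP_{i_1}\cP_{w_{J(x)}}\pi$.
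\end{lem}

\begin{proof}
The path $\pi'=\cP_{w_{J(x)}}\pi$ is dominant for a positive time. It agrees with $\cP\pi'=\cP\pi$ as long as it is dominant, and it cannot cease to be dominant at a point of $C$. So the two paths agree on $[0,T]$ if $k=0$, and on $[0,\sigma_1]$ otherwise. In the second case, we conclude by locality and induction on $k$, since $\pi'(\sigma_1+\cdot)$ starts in $F_{i_1}$.
\end{proof}

\subsection{Demazure operators and volume polynomials}

For a continuous function $f$ on $E$ or on $\widehat E$, set
\[
D_if(\la)=\int_0^{a_i(\la)}f(\la-u\al_i^\vee)\,du .
\]
These integrals already occur in Gutkin's work on the delta Bose gas \cite{Gut}. The function $D_if$ is antisymmetric under $s_i$, and $D_if/a_i$ extends continuously to the wall $a_i=0$, where it equals $f$. Write $\partial_\nu$ for the derivative along $\nu$ and $e_\mu(x)=e^{\ip{\mu}{x}}$, the scalar product being extended bilinearly to $E_{\mathbb C}$. Direct computations give
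\begin{equation}\label{eq_rank1}
\partial_{\al_i^\vee}D_if=f+f\circ s_i,\qquad
\partial_\nu D_i=D_i\partial_{s_i\nu}+a_i(\nu)\quad(\nu\in\widehat E),\qquad
D_ie_\mu=\frac{e_\mu-e_\mu\circ s_i}{\ip{\mu}{\al_i^\vee}} .
\end{equation}
By antisymmetry, $D_i^2=0$. If $s_is_j$ has finite order, choose the origin of $E$ on both walls. The last formula shows that $D_i$ and $D_j$ then act on the exponentials as divided differences in $\mu$. These satisfy the braid relation \cite{BGG}, hence so do $D_i$ and $D_j$, by density. We can thus define, for $w=s_{i_1}\cdots s_{i_k}$ reduced,
\[
D_w=D_{i_k}\cdots D_{i_1}\qquad\text{and}\qquad V_w=D_w1 .
\]
Observe the order of the factors: $D_wD_v$ equals $D_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$, and is zero otherwise. The next statement is a form of the Chevalley formula.

\begin{prop}\label{prop_chevalley}
Let $w\in W$. In the sums below, $b$ runs over the positive roots such that $ws_b\lessdot w$.
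\begin{enumerate}
\item For $\nu\in\widehat E$, we have $\partial_\nu D_w=D_w\partial_{w\nu}+\sum_b b(\nu)D_{ws_b}$.
\item The function $V_w$ is a homogeneous polynomial of degree $\ell(w)$ on $\widehat E$, is harmonic on $E$, and satisfies $\ell(w)V_w=\sum_b b\,V_{ws_b}$.
\item Let $\la\in\oC$. If $w$ is the shortest element of $wW_{J(\la)}$, then $V_w(\la)>0$. Otherwise, $D_wf(\la)=0$ for all $f$.
\item For $\la\in C$ and $y\in\oC$, we have $\ip{\la-y}{\nabla\log V_w(\la)}\le\ell(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
Move $\partial_\nu$ through $D_{i_k}\cdots D_{i_1}$ using \eqref{eq_rank1}. The term in which $D_{i_p}$ is omitted has coefficient $b(\nu)$, where $b=a_{i_p}\circ s_{i_{p+1}}\cdots s_{i_k}$, and it vanishes unless the remaining word is reduced. This proves (1).

The operator $D_i$ raises the degree by one. It commutes with the Laplacian, because in a coordinate $x$ normal to the wall it is proportional to $f\mapsto\int_{-x}^xf$. Together with (1) and Euler's identity, this gives (2).

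By (2) and induction, all the $V_w$ are nonnegative on $\oC$. Suppose that $w\ne1$ is shortest in its coset, and choose $j$ with $s_jw<w$. Then $s_jw=ws_b$ is shortest in a different coset. So $b(\la)>0$, and $V_w(\la)>0$ by induction. If $w$ is not shortest, then $D_w=D_iD_{ws_i}$ for some $i\in J(\la)$, which completes (3).

Finally, (1) and (2) give $\partial_{\la-y}V_w(\la)=\ell(w)V_w(\la)-\sum_bb(y)V_{ws_b}(\la)$, whence (4).
\end{proof}

\begin{exa}\label{exa_volumes}\
\begin{enumerate}
\item In type $A_2$, we have $V_{s_1}=a_1$, $V_{s_1s_2}=a_2(a_1+a_2/2)$ and $V_{w_0}=a_1a_2(a_1+a_2)/2$.
\item In type $A_1^{(1)}$, take $E=\R$, $a_1(x)=x$ and $a_0(x)=h-x$. If the reduced word of $w$ has length $k+1$ and ends with $i$, then $V_w=h^ka_i$.
\end{enumerate}
\end{exa}

\section{Pitman's theorem at level zero}\label{sec_pitman}

From now on, $B$ is a standard Brownian motion in $E$, and $\EE_x$ indicates that it starts at $x$. By a \emph{test function}, we mean a continuous function on $E$ of at most exponential growth. This class is stable under the $D_i$.

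\subsection{Recollection on the Brownian motion in a chamber}

The following result is due to Pitman \cite{Pit} when $|J|=1$, and to Biane, Bougerol and O'Connell in general, see \cite[Section 5]{BBO1} and \cite[Theorems 5.1 and 5.5]{BBO2}.

\begin{thm}\label{thm_bbo}
Assume that $W_J$ is finite and fixes the starting point of $B$. Put $Y=\cP_{w_J}B$.
\begin{enumerate}
\item The process $Y$ stays in $C_J$ at positive times. It is Markov, and its semigroup is the Doob transform by $V_{w_J}$ of the Brownian motion killed on $\partial C_J$.
\item For every test function $f$, we have $\EE[f(B_t)\mid Y_s,\ s\le t]=D_{w_J}f(Y_t)/V_{w_J}(Y_t)$.
\end{enumerate}
\end{thm}

In \cite{BBO2}, Assertion (2) is stated as a Harish-Chandra formula for the Laplace transform. The two statements are equivalent because, with the origin at the starting point, the longest divided difference is
\begin{equation}\label{eq_longest}
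D_{w_J}e_\mu=\frac{\sum_{u\in W_J}(-1)^{\ell(u)}e_{u\mu}}{\prod_{\al}\ip{\mu}{\al^\vee}},
\end{equation}
where $\al$ runs over the positive roots of $W_J$.

For $x\in\oC$, denote by $\QQ_x$ the law of $Y$ when $B_0=x$ and $J=J(x)$. This is the Wiener measure if $x\in C$. Let $\zeta$ be the first positive time at which $Y$ meets $\partial C$. Almost surely $\zeta>0$. On each interval $[\delta,T]$, the law of $Y$ given $Y_\delta$ is absolutely continuous with respect to the Wiener measure. Consequently $\zeta$ has no finite atom, and $Y_\zeta$ lies in a facet when $\zeta<\infty$.

\subsection{The reduced Brownian motion}

Fix $x\in\oC$. We build a dominant process $\eta$ in successive stages, each carrying a label in $W$. Stage $0$ has label $w_{J(x)}$ and consists in running $\QQ_x$ until time $\zeta$.

Suppose that a stage with label $v$ ends at a point $y\in F_i$ such that $V_v(y)>0$, as is the case for stage $0$. Then $w=vs_i>v$ by Proposition \ref{prop_chevalley}(3), and $w$ is the label of the next stage. Under $\QQ_y$, the process $Y$ has generator $\frac12\Delta+\ip{\nabla\log a_i}{\nabla}$. This operator annihilates the polynomial $V_w/a_i$, since $V_w$ is harmonic. The value of this polynomial at $y$ is $V_v(y)$. Hence
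\begin{equation}\label{eq_density}
\frac{V_w(Y_{t\wedge\zeta})}{V_v(y)\,a_i(Y_{t\wedge\zeta})}
\end{equation}
is a nonnegative martingale of mean $1$. We use it as a density with respect to $\QQ_y$, and run the resulting process until time $\zeta$. If this time is finite, the endpoint almost surely lies in a facet and satisfies $V_w>0$, so that the construction can be iterated.

Let $\sigma_k$ be the time at which stage $k$ begins and $w_t$ the label in force at time $t$. By Girsanov's theorem, during each stage we have
\begin{equation}\label{eq_sde}
d\eta_t=d\beta_t+\nabla\log V_{w_t}(\eta_t)\,dt
\end{equation}
for a Brownian motion $\beta$.

\begin{lem}\label{lem_explosion}
Almost surely, only finitely many stages begin in each bounded time interval.
\end{lem}

\begin{proof}
Only the affine case requires an argument. Choose an integer $N$ larger than $\ell(w_J)$ for all $J\subsetneq I$. Any $N$ consecutive letters of a reduced word then contain every element of $I$. Choose also $\varepsilon>0$ such that no closed ball of radius $\varepsilon$ meets all the facets. If $\sigma_{k+N}<\infty$, then $\eta$ leaves the ball of radius $\varepsilon$ around $y=\eta_{\sigma_k}$ during $[\sigma_k,\sigma_{k+N}]$.

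On this interval, the labels have length at most $L_k=\ell(w_{J(x)})+k+N$. By \eqref{eq_sde} and Proposition \ref{prop_chevalley}(4), the drift of $|\eta_t-y|^2$ is at most $r+2L_k$. For $k\geq1$, optional stopping therefore gives, on $\{\sigma_k<\infty\}$,
\[
\mathbb P\big(\sigma_{k+N}-\sigma_k\le s\ \big|\ \eta_t,\ t\le\sigma_k\big)\le(r+2L_k)\,s/\varepsilon^2 .
\]
Thus $\sigma_{k+N}-\sigma_k$ exceeds $\varepsilon^2/(2r+4L_k)$ with conditional probability at least $1/2$. The sum of these thresholds over the multiples $k$ of $N$ diverges, and the conditional Borel--Cantelli lemma, in its form for bounded nonnegative variables, shows that $\sigma_k\to\infty$.
\end{proof}

\begin{defi}
The process $Z_t=w_t\eta_t$ is the \emph{reduced Brownian motion} started at $x$, and $\eta$ is its \emph{folding}.
\end{defi}

The process $Z$ is continuous. Since the successive labels are the prefixes of a reduced word, it meets each wall at most once. The processes $Z$ and $\eta$ generate the same filtration. For a point $z=w\la$ with $w\in W$ and $\la\in C$, we put
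\[
\cM f(z)=\frac{D_wf(\la)}{V_w(\la)} .
\]

\begin{exa}\label{exa_bessel}
In type $A_1^{(1)}$ with $x=0$, the density \eqref{eq_density} is constant by Example \ref{exa_volumes}. Hence $-Z$ goes from $kh$ to $(k+1)h$ as $kh$ plus a three-dimensional Bessel process, independently for $k=0,1,2,\ldots$
\end{exa}

\subsection{The image of a Brownian motion}

We can now state the main result.

\begin{thm}\label{thm_main}
Let $B$ start at $x\in\oC$.
\begin{enumerate}
\item Almost surely, $B$ is foldable on every bounded interval. The process $\eta=\cP B$ has the law of the folding of the reduced Brownian motion started at $x$, and $\eta=\cP_{w_T^{-1}}B$ on $[0,T]$.
\item For every $T>0$ and every test function $f$,
\[
\EE_x\big[f(B_T)\mid\eta_t,\ t\le T\big]=\cM f(Z_T).
\]
\end{enumerate}
\end{thm}

In what follows, $F$ is a bounded measurable function of a path, and $F(\cP B)$ is understood to be $0$ when $B$ is not foldable. The proof rests on the following cancellation.

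\begin{lem}\label{lem_cancel}
Assume that $W_J$ is finite, and let $g=D_{w_J}f$ for a test function $f$. Let $\zeta_J$ be the exit time of $B$ from $C_J$. For all $y\in C$,
\[
\EE_y\big[F(\cP B)\,g(B_T)\,\one_{\zeta_J\le T}\big]=0 .
\]
\end{lem}

\begin{proof}
Almost surely, $\zeta_J\ne T$ and $a_i(B_{\zeta_J})=0$ for a single $i\in J$. Condition on the past at time $\zeta_J<T$. The path $\cP_iB$ agrees with $B$ up to this time, and continues as the Pitman transform of a Brownian motion started on the wall $a_i=0$. By Theorem \ref{thm_bbo}(2) for the set $\{i\}$, the conditional expectation of $g(B_T)$ given $\cP_iB$ is $(D_ig/a_i)(\cP_iB(T))$. This is zero because $D_iD_{w_J}=0$. It remains to note that $F(\cP B)$ is a function of $\cP_iB$, by \eqref{eq_absorb}.
\end{proof}

We next introduce $\sigma$-finite measures on paths which do not involve the labels. Let $\bn_{x,T}$ be the law of $Y$ under $\QQ_x$, stopped at time $\zeta\wedge T$ and weighted by $1/V_{w_{J(x)}}(Y_{\zeta\wedge T})$. Define measures $\bN^\bi_{x,T}$ on $\Omega_\bi$ by induction. For the empty word, take the restriction of $\bn_{x,T}$ to $\{\zeta>T\}$. For $\bi=(i_1,\ldots,i_k)$, restrict $\bn_{x,T}$ to $\{\zeta<T,\ Y_\zeta\in F_{i_1}\}$ and continue the path according to $\bN^{(i_2,\ldots,i_k)}_{Y_\zeta,T-\zeta}$.

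\begin{prop}\label{prop_key}
Let $x\in\oC$, let $\bi=(i_1,\ldots,i_k)$ be any word and $f$ a test function. Put $G=D_{i_k}\cdots D_{i_1}D_{w_{J(x)}}f$. Then $G(\eta_T)$ is integrable under $\bN^\bi_{x,T}$, and
\begin{equation}\label{eq_key}
\EE_x\big[F(\cP B)f(B_T)\big]=\int F(\eta)\,G(\eta_T)\,\bN^\bi_{x,T}(d\eta)
\end{equation}
for every $F$ vanishing outside $\Omega_\bi$.
\end{prop}

\begin{proof}
We use induction on $k$, for all $x$, $T$ and $f$ at once.

Assume first that $x\in C$. Then $\cP B$ agrees with $B$ until $B$ meets $\partial C$. This settles the case $k=0$. For $k\ge1$, apply locality and the strong Markov property at this time. The rest of the path starts at a point $y\in F_{i_1}$, for which $D_{w_{J(y)}}=D_{i_1}$. The induction hypothesis for the word $(i_2,\ldots,i_k)$ gives \eqref{eq_key}. Applied with $F$ equal to the sign of $G(\eta_T)$, it also bounds the integral of $|G(\eta_T)|$ by $\EE_x|f(B_T)|$.

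Assume now that $x\in\partial C$. Write $J=J(x)$, $H=V_{w_J}$ and $g=D_{w_J}f$. By \eqref{eq_absorb} and Theorem \ref{thm_bbo}(2), the left-hand side of \eqref{eq_key} is the limit as $\delta\to0$ of
\[
A_\delta=\QQ_x\Big[\one_{\zeta>\delta}\,F(\cP Y)\,\frac{g(Y_T)}{H(Y_T)}\Big].
\]
On $\{\zeta>\delta\}$, let $F_Y(\pi)$ be the value of $F$ on the path $Y|_{[0,\delta]}$ followed by $\pi$. As a function of $\pi$, it vanishes outside $\Omega_\bi$. Locality and Theorem \ref{thm_bbo}(1) give
\[
A_\delta=\QQ_x\Big[\frac{\one_{\zeta>\delta}}{H(Y_\delta)}\ \EE_{Y_\delta}\big[F_Y(\cP B)\,g(B_{T-\delta})\,\one_{\zeta_J>T-\delta}\big]\Big].
\]
By Lemma \ref{lem_cancel}, the last indicator can be removed. Since $Y_\delta\in C$, we may then apply the first part of the proof to the same word $\bi$ and to the function $g$. This yields
\begin{equation}\label{eq_Adelta}
A_\delta=\QQ_x\Big[\frac{\one_{\zeta>\delta}}{H(Y_\delta)}\int F_Y(\eta)\,G(\eta_{T-\delta})\,\bN^\bi_{Y_\delta,T-\delta}(d\eta)\Big].
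\end{equation}
If $k\ge1$ and $i_1\in J$, then $G=0$ and we are done. Otherwise, the first piece of $\eta$ in \eqref{eq_Adelta} ends at a point $y$ with $H(y)>0$. On such pieces, the law $\QQ_x$ after time $\delta$ has density $H(y)/H(Y_\delta)$ with respect to the Wiener measure, so that $\bn_{x,T}$ has density $1/H(Y_\delta)$. Therefore $A_\delta$ is the integral in \eqref{eq_key}, restricted to the paths which avoid $\partial C$ during $(0,\delta]$.

Taking for $F$ the sign of $G(\eta_T)$ on $\Omega_\bi$, we see that the restricted integral of $|G(\eta_T)|$ is at most $\QQ_x[|g/H|(Y_T)]\le\EE_x|f(B_T)|$. This proves integrability, and \eqref{eq_key} follows by letting $\delta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $T$ and a word $\bi$ such that $w=w_{J(x)}s_{i_1}\cdots s_{i_k}$ has length $\ell(w_{J(x)})+k$. Consider the folding of the reduced Brownian motion. With respect to the measures $\bn$, stage $0$ has density $V_{w_{J(x)}}(\text{end})$. By \eqref{eq_density}, a later stage with label $vs_i$ has density $V_{vs_i}(\text{end})/V_v(\text{start})$. The product of these factors telescopes. Hence the law of the folding, restricted to $\Omega_\bi$, is $V_w(\eta_T)\,\bN^\bi_{x,T}$.

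By Proposition \ref{prop_key} with $f=1$, this is also the law of $\cP B$ on the event that $B$ is foldable and $\cP B\in\Omega_\bi$. By Lemma \ref{lem_explosion}, and since no stage begins exactly at time $T$, the masses of these measures add up to $1$. So $B$ is almost surely foldable and the two laws coincide. Lemma \ref{lem_algorithm} completes the proof of (1). Assertion (2) is now \eqref{eq_key}, in which $G=D_wf$.
\end{proof}

\begin{rem}
By the Cameron--Martin formula and Assertion (2), adding a drift $\mu$ to $B$ multiplies the law of $\eta$ on $[0,T]$ by $e^{-\ip{\mu}{x}-T|\mu|^2/2}\cM e_\mu(Z_T)$. In other words, $V_w$ is replaced by $D_we_\mu$ in \eqref{eq_sde}.
\end{rem}

\subsection{The promotion operator}

In type $A_{n-1}^{(1)}$, take for $E$ the hyperplane $\sum x_j=0$ of $\R^n$, and set
\[
\pr_h(x_1,\ldots,x_n)=(x_n+h,x_1,\ldots,x_{n-1})-\tfrac hn(1,\ldots,1),
\qquad \cP_{\max,h}=\pr_h\circ\cP_{w_0}.
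\]
For $h=0$, this is the generalised $2M-X$ transform of \cite[Section 6]{GL}.

\begin{cor}
Let $h>0$ and $T>0$. Almost surely, $(\cP_{\max,h})^mB=\pr_h^m\,\eta$ on $[0,T]$ for all large $m$, where $\eta$ is the process of Theorem \ref{thm_main}.
\end{cor}

\begin{proof}
We have $\pr_h\cP_i=\cP_{i+1}\pr_h$, with indices modulo $n$. Thus $\pr_h^{-m}(\cP_{\max,h})^m$ is a product of the $\cP_i$ which, for large $m$, contains any given word as a subword. By Lemma \ref{lem_confluence}, inserting letters in a word which folds $B$ does not change the result.
\end{proof}

The hypothesis $h>0$ is essential here: we do not describe the law of the iterates at $h=0$.

\section{The transition kernel}\label{sec_kernel}

\subsection{Inverting the Demazure operators}

For $u\in W$, write $u^*f=f\circ u$ and let $\bar u\in W_0$ be the linear part of $u$. The first formula in \eqref{eq_rank1} gives
\[
(s_iu)^*=\partial_{\bar u^{-1}\al_i^\vee}\,u^*D_i-u^* .
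\]
By induction, $u^*=\sum_{w\le u}R_{u,w}D_w$, where the $R_{u,w}$ are differential operators on $E$ with constant coefficients. The $u^*$ are linearly independent over the ring of such operators, as one sees by applying them to the $e_\mu$. By comparing ranks, so are the $D_w$. Hence the $R_{u,w}$ are unique, and for all $u,w$ and $i$ they satisfy
\begin{equation}\label{eq_recursion}
R_{1,w}=\delta_{1,w},\qquad R_{s_iu,w}+R_{u,w}=\one_{s_iw<w}\ \partial_{\bar u^{-1}\al_i^\vee}R_{u,s_iw}.
\end{equation}
Let $u=s_{j_1}\cdots s_{j_m}$ be reduced and $\gamma_p=\bar s_{j_m}\cdots\bar s_{j_{p+1}}\al_{j_p}^\vee$. Solving \eqref{eq_recursion}, we get $R_{u,w}=(-1)^{\ell(u)-\ell(w)}\xi_{u,w}$ with
\[
\xi_{u,w}=\sum\partial_{\gamma_{p_1}}\cdots\partial_{\gamma_{p_k}},
\]
the sum being over the $p_1<\cdots<p_k$ such that $s_{j_{p_1}}\cdots s_{j_{p_k}}$ is a reduced word for $w$. One recognises Billey's formula \cite{Bil} for the localisation at $u^{-1}$ of the equivariant Schubert class of $w^{-1}$, in the sense of Kostant and Kumar \cite{KK}.

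\begin{lem}\label{lem_inverse}
Let $\chi$ be smooth with compact support in $C$. For $w\in W$, define a smooth function $f_w$ on $E$, vanishing near the walls, by $f_w(u\la)=R_{u,w}\chi(\la)$ for $u\in W$ and $\la\in C$. Then $f_w$ has polynomial growth, and $D_vf_w=\delta_{v,w}\,\chi$ on $C$ for all $v\in W$.
\end{lem}

\begin{proof}
The sum defining $\xi_{u,w}$ has at most $\ell(u)^{\ell(w)}$ terms, which gives the bound on the growth. By \eqref{eq_recursion},
\[
f_w+f_w\circ s_i=\one_{s_iw<w}\,\partial_{\al_i^\vee}f_{s_iw}.
\]
The left-hand side is $\partial_{\al_i^\vee}D_if_w$. Since $D_if_w$ and $f_{s_iw}$ both vanish on the wall $a_i=0$, we obtain $D_if_w=\one_{s_iw<w}f_{s_iw}$. Hence $D_vf_w$ equals $f_{v^{-1}w}$ if $\ell(v^{-1}w)=\ell(w)-\ell(v)$, and $0$ otherwise. On $C$, we have $f_{v^{-1}w}=\delta_{v,w}\chi$.
\end{proof}

Thus $\cM f_w$ is supported in the alcove $wC$, where it is the arbitrary function $w\la\mapsto\chi(\la)/V_w(\la)$. In particular, a probability measure on the union of the alcoves is determined by the integrals of the functions $\cM f_w$.

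\subsection{A Karlin--McGregor formula}

Let $p_t(x,y)$ be the heat kernel of $E$.

\begin{thm}\label{thm_kernel}
The reduced Brownian motion is a Markov process. For $v,w\in W$ and $\kappa,\la\in C$, its transition density from $v\kappa$ to $w\la$ in time $t$ is
\[
\frac{V_w(\la)}{V_v(\kappa)}\ \sum_{u\ge w}(-1)^{\ell(u)}\,\xi_{u,w}\,D_v\,p_t(\kappa,u\la),
\]
where $D_v$ acts on the variable $\kappa$ and $\xi_{u,w}$ on the variable $\la$. When $Z$ starts at $x\in\oC$, the density of $Z_t$ is given by the same expression with $v=1$ and $\kappa=x$.
\end{thm}

\begin{proof}
Let $s>0$ and let $f_w$ be as in Lemma \ref{lem_inverse}. Using Theorem \ref{thm_main}(2) at times $s+t$ and $s$, we get
\[
\EE\big[\cM f_w(Z_{s+t})\mid Z_{s'},\ s'\le s\big]=\EE\big[p_tf_w(B_s)\mid Z_{s'},\ s'\le s\big]=\cM(p_tf_w)(Z_s).
\]
Similarly, $\EE_x[\cM f_w(Z_t)]=p_tf_w(x)$. The operator $\xi_{u,w}$ is homogeneous of order $\ell(w)$, so integration by parts gives
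\[
p_tf_w(\kappa)=\sum_u\int_Cp_t(\kappa,u\la)\,R_{u,w}\chi(\la)\,d\la=\int_C\chi(\la)\sum_{u\ge w}(-1)^{\ell(u)}\xi_{u,w}\,p_t(\kappa,u\la)\,d\la .
\]
The series converges locally uniformly, by the Gaussian decay of $p_t$. As $\chi$ and $w$ are arbitrary, the theorem follows.
\end{proof}

\begin{exa}
For $v=w=1$, we recover the reflection formula for the Brownian motion killed on $\partial C$. In type $A_1$, with $E=\R$ and $w=s_1$, we have $\xi_{s_1,s_1}=2\,d/d\la$, and the density at $-\la$ is $2\la(x+\la)t^{-1}p_t(x,-\la)$. For $x=0$, this is the law of the three-dimensional Bessel process.
\end{exa}

\section{Variation of the level and the strong order}\label{sec_level}

In the last two sections, $W$ is affine and $B$ starts at the origin. The same Brownian motion can then be folded at every level, and we write $\cP^h$, $\eta^h$, $Z^h$ and $\cM_h$ when the level matters. Since the first label is $w_0$, the process $Z^h$ stays in the open antidominant chamber $C^-$ of $W_0$ at positive times.

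\begin{lem}\label{lem_nested}
For $h<h'$, we have $\eta^h=\cP^h\eta^{h'}$.
\end{lem}

\begin{proof}
Only $\cP_0$ depends on the level. By \eqref{eq_absorb}, it is therefore enough to check that $\cP_0^h\cP_0^{h'}=\cP_0^h$. Put $\delta=h'-h$ and write $\cP_0^h\pi=\pi+m\,\al_0^\vee$, where $m=m(t)$. Then $\cP_0^{h'}\pi=\pi+(m-\delta)_+\al_0^\vee$. Along this path, the function $a_0$ of level $h$ is unchanged until it reaches $-\delta$, and never goes below this value. So $\cP_0^h$ adds to it $\min(m,\delta)\al_0^\vee$, as required.
\end{proof}

Let $z=w\la\in C^-$ lie in an alcove of level $h$. Put $U_hf(z)=D_wf(\la)$ and $U_h(z)=V_w(\la)$, so that $\cM_hf=U_hf/U_h$. For $k\ge1$, write $z\xrightarrow{k}z'$ if $z'=w'\la$ with $w'\lessdot w$, and $z'$ is the mirror image of $z$ in a wall $\ip{\al}{x}=-kh$ with $\al>0$. This wall separates $z$ from the origin, so $|z'|<|z|$. Moreover $z'\in C^-$. Indeed, if $s_iw'>w'$ for some $i\ne0$, then the lifting property of the Bruhat order gives $w=s_iw'$, which contradicts $k\geq1$.

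\begin{defi}
The \emph{level process} $X_h$ is the pure jump Markov process, with time parameter $h$, which jumps along each arrow $z\xrightarrow{k}z'$ at rate $k\,U_h(z')/U_h(z)$.
\end{defi}

\begin{prop}\label{prop_level}
Started at a point $z\in C^-$ in an alcove of level $h$, the level process is defined for all $h'\ge h$ and never lies on a wall. For every continuous function $f$,
\[
\cM_hf(z)=\EE\big[\cM_{h'}f(X_{h'})\mid X_h=z\big].
\]
\end{prop}

\begin{proof}
By density, we may take $f$ smooth. Extend it to $\widehat E$ independently of the level. Keep $z$ fixed and let the level $s\ge h$ increase. Then $w$ is constant up to a level $h^*\in(h,\infty]$, and the point $\la=w^{-1}(z,s)$ moves with velocity $w^{-1}\Lambda_0$.

Apply Proposition \ref{prop_chevalley}(1) to this vector. The first term vanishes, because $\partial_{\Lambda_0}f=0$. For each cover, the root $b\circ w^{-1}$ is positive on $wC$ and negative on $C$. It is thus of the form $(x,s)\mapsto-\ip{\al}{x}-ks$ with $\al>0$ and $k\ge0$, and its value at $\Lambda_0$ is $-k$. Therefore
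\begin{equation}\label{eq_level}
\frac{d}{ds}U_sf(z)=-\sum_{z\xrightarrow{k}z'}k\,U_sf(z')\qquad(h\le s<h^*),
\end{equation}
where the points $z'$ depend on $s$. If $h^*$ is finite, the wall reached by $z$ separates $wC$ from $C$. Hence $U_sf(z)\to0$ as $s\to h^*$, by Proposition \ref{prop_chevalley}(3).

For $f=1$, Equation \eqref{eq_level} says that the total jump rate is $-\frac d{ds}\log U_s(z)$. So the probability of no jump in $[h,s]$ is $U_s(z)/U_h(z)$, and the process jumps before $h^*$ whenever $h^*$ is finite. The first jump occurs in $ds$ along the arrow $z\xrightarrow{k}z'$ with probability $k\,U_s(z')\,ds/U_h(z)$. Integrating \eqref{eq_level} now gives
\[
\cM_hf(z)=\one_{h'<h^*}\frac{U_{h'}(z)}{U_h(z)}\,\cM_{h'}f(z)+\int_h^{h'\wedge h^*}\sum_{z\xrightarrow{k}z'}\frac{k\,U_s(z')}{U_h(z)}\,\cM_sf(z')\,ds .
\]
This is the decomposition according to the first jump. Each jump lowers $\ell(w)$ by one, so we conclude by induction on the length.
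\end{proof}

\begin{cor}\label{cor_positive}
The functional $f\mapsto\cM_hf(z)$ is a probability measure supported in the ball of radius $|z|$ centred at the origin.
\end{cor}

\begin{proof}
When $w=w_0$, positivity follows from Theorem \ref{thm_bbo}(2) and continuity. The claim on the support holds because $D_i$ integrates over the segment $[\la,s_i\la]$. In general $|X_{h'}|\le|z|$, so that $X_{h'}$ lies in the alcove $w_0C$ when $h'$ is large, and Proposition \ref{prop_level} applies.
\end{proof}

\begin{thm}\label{thm_level}
Fix $T>0$ and $0<h<h'$. Conditionally on $(\eta^h_t)_{t\le T}$, the point $Z^{h'}_T$ has the law of $X_{h'}$ given $X_h=Z^h_T$. In particular, $(Z_T^h)_{h>0}$ is a Markov process with the transition kernels of the level process, and these do not depend on $T$.
\end{thm}

\begin{proof}
The $\sigma$-algebras $\mathcal G_h$ generated by $(\eta^h_t)_{t\le T}$ increase with $h$, by Lemma \ref{lem_nested}. By Theorem \ref{thm_main}(2), for every test function $f$,
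\[
\EE\big[\cM_{h'}f(Z_T^{h'})\mid\mathcal G_h\big]=\EE\big[f(B_T)\mid\mathcal G_h\big]=\cM_hf(Z_T^h).
\]
By Proposition \ref{prop_level}, the level process satisfies the same identities. By Lemma \ref{lem_inverse}, they determine the conditional law.
\end{proof}

\begin{exa}
In type $A_1^{(1)}$, write $-Z_T^h=kh+y$ with $0<y<h$. As $h$ increases, this point jumps to $kh-y$ at rate $k(h-y)/(hy)$.
\end{exa}

\begin{rem}
The label of $Z^h_t$ thus climbs the weak order as $t$ increases, and descends the strong order as $h$ increases, each cover being counted with a Chevalley multiplicity $k$. This is the pattern of the growth diagrams for the dual graded graphs of \cite{LS1}. We do not know whether the process $(Z_T^h)_{h>0}$ determines the whole path $\cP_{w_0}B$ on $[0,T]$, as this analogy suggests.
\end{rem}

\section{Long time behaviour and the Toda lattice}\label{sec_toda}

\subsection{Velocity and fluctuations}

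Let $\rho$ be the half sum of the positive roots of $\Phi$. In this section, sums over $i$ run from $1$ to $r$. Write $2\rho=\sum_in_i\al_i$, and consider the symmetric operator
\[
K:E\to E,\qquad Kx=\sum_in_i\ip{\al_i^\vee}{x}\,\al_i .
\]
Let $\mathfrak g$ be the simple Lie algebra with Cartan subalgebra $E_{\mathbb C}$ and Chevalley generators $\mathsf e_i,\mathsf f_i$ such that $[\mathsf e_i,\mathsf f_i]=\al_i$ and $[x,\mathsf e_i]=\ip{\al_i^\vee}{x}\mathsf e_i$. Then $\mathsf e=\sum\mathsf e_i$ and $\mathsf f=\sum n_i\mathsf f_i$ generate a principal $\mathfrak{sl}_2$, and $Kx=[\mathsf f,[\mathsf e,x]]$. By Kostant's theorem \cite{Kos1}, $\mathfrak g$ is a sum of irreducible $\mathfrak{sl}_2$-modules of dimensions $2m+1$, where $m$ runs over the exponents of $W_0$. Hence the eigenvalues of $K$ are the numbers $m(m+1)$. We denote by $E_m$ the corresponding eigenspace, and put $E_m=0$ if $m$ is not an exponent. In particular $E_1=\R\rho$.

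\begin{thm}\label{thm_clt}
Let $Z$ be the reduced Brownian motion of level $h$ started at the origin. As $t\to\infty$, the following hold.
\begin{enumerate}
\item Almost surely, $Z_t/t\to-6\rho/h$ and $\ell(w_t)/t\to12|\rho|^2/h^2$.
\item The vector $(Z_t+6t\rho/h)/\sqrt t$ converges in law to a centred Gaussian vector, whose covariance operator acts on $E_m$ by the scalar
\[
\frac{3(m+1)}{2m+3}.
\]
\end{enumerate}
\end{thm}

\begin{exa}\
\begin{enumerate}
\item In type $A_1^{(1)}$ with $h=1$, we have $\rho=1/2$, so the speed is $3$ and the variance is $6/5$. This agrees with Example \ref{exa_bessel} and renewal theory, since the Bessel process reaches $1$ at a time of mean $1/3$ and variance $2/45$.
\item In type $A_{n-1}^{(1)}$, the $j$-th coordinate of $Z$ has velocity $3(2j-n-1)/h$, and $\ell(w_t)\sim n(n^2-1)t/h^2$. Here $n_i=i(n-i)$, and $E_m$ is spanned by the polynomial of degree $m$ in the orthogonal family for the uniform measure on $\{1,\ldots,n\}$. The variances are $6/5,\,9/7,\,12/9,\ldots$
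\end{enumerate}
\end{exa}

The proof occupies the rest of the section. We shall see that $\cM e_\mu(z)$ is an exponential in $z$ up to a periodic factor, and compute this exponential by means of the Toda equations.

\subsection{A factorisation}

We identify the elements of $W$ through their action at level $1$. Let $Q^\vee$ be the coroot lattice, $t_\nu$ the translation by $\nu\in Q^\vee$, and $\cS=Q^\vee\cap C^-$. For $\kappa\in Q^\vee$, let $x_\kappa$ be the shortest element of $W$ sending $0$ to $\kappa$. Its length is the number of walls strictly separating $\kappa$ from $C$, that is
\begin{equation}\label{eq_length}
\ell(x_\kappa)=\sum_{\al>0}|\ip{\al}{\kappa}|-\#\{\al>0\mid\ip{\al}{\kappa}>0\}.
\end{equation}
For $\nu\in\cS$ and $u\in W_0$, we have $x_{u\nu}=ut_\nu$, and its length is $-\ip{2\rho}{\nu}-\ell(u)$. Define the entire functions
\[
\tau_\kappa=\tau_\kappa(\mu,h)=D_{x_\kappa}e_\mu(0,h)=h^{\ell(x_\kappa)}\tau_\kappa(h\mu,1).
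\]
By Proposition \ref{prop_chevalley}(3), $\tau_\kappa(0,1)>0$.

\begin{lem}\label{lem_factor}
Let $\nu,\nu'\in\cS$, $u\in W_0$, and let $w\in W$ be such that $wC\subset C^-$. Then $\tau_\nu$ is $W_0$-invariant in $\mu$, and
\[
D_{t_\nu w}e_\mu=\tau_\nu\,D_we_\mu,\qquad\tau_{u(\nu+\nu')}=\tau_{u\nu}\,\tau_{\nu'} .
\]
\end{lem}

\begin{proof}
Since $wC\subset C^-$, we have $D_w=D_{w_0w}D_{w_0}$. By \eqref{eq_longest}, $D_we_\mu$ is therefore $W_0$-invariant in $\mu$. This applies in particular to $w=t_\nu$. It follows that $D_wg=g(0)D_we_\mu$ for every linear combination $g$ of the $e_{v\mu}$, $v\in W_0$. For regular $\mu$, the function $g=D_{ut_\nu}e_\mu$ is such a combination, by \eqref{eq_rank1}. The first identity is the case $u=1$, as $\ell(t_\nu w)=\ell(t_\nu)+\ell(w)$. For the second, take $w=t_{\nu'}$ and evaluate at $0$. Both extend to all $\mu$ by continuity.
\end{proof}

In particular, $\tau_\nu$ is multiplicative in $\nu\in\cS$. So there are a vector $\varphi_0\in E$ and a holomorphic $W_0$-invariant map $\psi$, from a ball around $0$ in $E_{\mathbb C}$ to $E_{\mathbb C}$, such that $\psi(0)=0$ and
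\[
\tau_\nu(\mu,h)=e^{-\ip{\nu}{\varphi(h)}},\qquad\text{where}\quad\varphi(h)=\varphi_0+2\rho\log h+\psi(h\mu),
\]
for all $\nu\in\cS$, whenever $h>0$ and $h\mu$ is in this ball. Put $q_i=e^{-\ip{\al_i^\vee}{\varphi}}$, and let primes denote derivatives in $h$. Being expressed by ratios of the $\tau_\nu$ and their derivatives, the functions $q_i$ and $\varphi'$ extend meromorphically to all values of $h$.

\subsection{The Toda equations}

\begin{prop}\label{prop_toda}
We have $\varphi''=-\sum_iq_i\al_i$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop_chevalley}(1) to the vector $\Lambda_0$ and evaluate at $(0,h)$, where only the shortest coset representatives contribute. We get
\begin{equation}\label{eq_tau}
\tau_\kappa'=\ip{\mu}{\kappa}\tau_\kappa+\sum|\ip{\al}{\kappa}-k|\,\tau_{\kappa'} .
\end{equation}
The sum is over the walls $\ip{\al}{x}=k$ strictly separating $\kappa$ from $C$ for which the mirror image $\kappa'$ of $\kappa$ satisfies $\ell(x_{\kappa'})=\ell(x_\kappa)-1$.

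Let $\nu\in\cS$ be such that $\ip{\al_j}{\nu}\le-3$ for $1\le j\le r$, and assume that $\kappa\in W_0\nu$. The point $\kappa'$ lies on the segment $[\kappa,s_\al\kappa]$, hence in the convex hull of $W_0\nu$. Its antidominant conjugate is therefore $\nu+\gamma$, where $\gamma$ is a sum of simple coroots. Comparing norms, we see that $\gamma=0$ if and only if $k=0$. By \eqref{eq_length},
\[
\ell(x_{\kappa'})=\ell(t_\nu)-2\,\mathrm{ht}(\gamma)-\#\{\al>0\mid\ip{\al}{\kappa'}>0\}.
\]
For $u\in W_0$, put $y_u=\tau_{u\nu}/\tau_\nu$. This does not depend on $\nu$, by Lemma \ref{lem_factor}.

For $\kappa=\nu$, the length condition forces $\gamma=0$ and $\kappa'=s_i\nu$ for some $i$. Then \eqref{eq_tau} reads $-\ip{\nu}{\varphi'}=\ip{\mu}{\nu}-\sum_i\ip{\al_i}{\nu}y_{s_i}$, that is
\begin{equation}\label{eq_phi}
\varphi'=-\mu+\sum_iy_{s_i}\al_i .
\end{equation}

For $\kappa=s_i\nu$, there are two possibilities. Either $k=0$ and $\kappa'=s_\al s_i\nu$ with $\ell(s_\al s_i)=2$, or $\kappa'=\nu+\al_j^\vee$ for some $j$. In the second case, $\kappa'-\kappa=\al_j^\vee+\ip{\al_i}{\nu}\al_i^\vee$ must be proportional to a root. Its two coefficients have opposite signs, so $j=i$, and the wall is $\ip{\al_i}{x}=1$. Dividing \eqref{eq_tau} by $\tau_\nu$, we obtain
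\[
y_{s_i}'-y_{s_i}\ip{\nu}{\varphi'}=\ip{\mu}{s_i\nu}y_{s_i}+\sum_{\al>0,\ \ell(s_\al s_i)=2}|\ip{\al}{s_i\nu}|\,y_{s_\al s_i}-\big(\ip{\al_i}{\nu}+1\big)q_i .
\]
The absolute values are linear functions of $\nu\in\cS$, so both sides are affine in $\nu$. Their constant terms give $y_{s_i}'=-q_i$. It remains to differentiate \eqref{eq_phi}.
\end{proof}

We now use the classical Lax form of these equations \cite{Kos2}. Put $L=\varphi'+\sum_i(\mathsf e_i-q_i\mathsf f_i)\in\mathfrak g$.

\begin{lem}\label{lem_lax}
For every invariant polynomial $P$ on $\mathfrak g$, we have $P(L)=P(-\mu)$. In particular,
\begin{equation}\label{eq_energy}
\ip{\varphi'}{\varphi'}-\sum_i|\al_i|^2q_i=\ip{\mu}{\mu}.
\end{equation}
\end{lem}

\begin{proof}
Proposition \ref{prop_toda} gives $L'=[\sum_iq_i\mathsf f_i,L]$, so that $P(L)$ does not depend on $h$. By analytic continuation, we may assume that $\mu\in C^-$. By \eqref{eq_rank1}, for $\nu\in\cS$,
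\[
\tau_\nu=\sum_{u\le t_\nu}b_u(\mu)\,e^{h\ip{\mu}{u(0)}},
\]
where the coefficients $b_u(\mu)$ do not depend on $h$ and $b_{t_\nu}(\mu)\ne0$. As in the previous proof, the points $u(0)$ lie in the convex hull of $W_0\nu$. On this polytope, $\mu$ attains its maximum only at $\nu$, and $u(0)=\nu$ only for $u=t_\nu$. Thus $\varphi'\to-\mu$ and $q_i\to0$ as $h\to+\infty$. We conclude that $P(L)=P(-\mu+\mathsf e)=P(-\mu)$. The quadratic invariant gives \eqref{eq_energy}.
\end{proof}

\begin{prop}\label{prop_gamma}
The image under $\psi$ of any neighbourhood of $0$ is a neighbourhood of $0$. There is a holomorphic function $\Gamma$ near $0$, real on $E$, such that $\Gamma(\psi(\mu))=\ip{\mu}{\mu}/2$. Writing $\theta=\sum\theta_m$ with $\theta_m\in E_m$, we have
\[
\Gamma(\theta)=6\ip{\rho}{\theta}+\frac12\sum_m\frac{3(m+1)}{2m+3}\,|\theta_m|^2+O(|\theta|^3).
\]
\end{prop}

\begin{proof}
For $\mu=0$, Proposition \ref{prop_toda} gives $e^{-\ip{\al_i^\vee}{\varphi_0}}=n_i$. For general $\mu$, it then shows that $\psi=\psi(h\mu)$ satisfies
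\begin{equation}\label{eq_psi}
h^2\psi''=\sum_in_i\big(1-e^{-\ip{\al_i^\vee}{\psi}}\big)\al_i=K\psi-\frac12\sum_in_i\ip{\al_i^\vee}{\psi}^2\al_i+\cdots
\end{equation}
Expand $\psi(h\mu)=\sum_d\psi_dh^d$. Each $\psi_d$ is a $W_0$-invariant polynomial map in $\mu$, homogeneous of degree $d$, and in particular $\psi_1=0$. Let $c_m$ be the component of $\psi_{m+1}$ along $E_m$, and put $c=\sum_mc_m$.

By \eqref{eq_psi}, $(d(d-1)-K)\psi_d$ is a polynomial in $\psi_2,\ldots,\psi_{d-2}$ without constant or linear terms. The kernel of $d(d-1)-K$ is $E_{d-1}$. By induction, $\psi_d-c_{d-1}$ is thus a real polynomial in $c$ without constant or linear terms.

If $c(\mu)=0$, it follows that $\psi(h\mu)=0$ for all small $h$, so that $L$ is the same as for $\mu=0$. By Lemma \ref{lem_lax}, this forces $\mu=0$. The $r$ coordinates of $c$ are therefore algebraically independent homogeneous invariants of degrees $m+1$. The product of these degrees is $|W_0|$, so they generate the ring of invariants \cite[Section 3.11]{Hum}. In other words, $\mu\mapsto c(\mu)$ is the quotient map of $E_{\mathbb C}$ by $W_0$. It is open, and $\psi=\Psi\circ c$ for a holomorphic map $\Psi$. By the previous paragraph, $\Psi$ has real Taylor coefficients and $\Psi(c)=c+O(|c|^2)$. It is therefore locally invertible, which proves the first assertion.

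The constant term in $h$ of \eqref{eq_energy} gives $\ip{\mu}{\mu}=12\ip{\rho}{\psi_2}=12\ip{\rho}{c}$. We can thus take $\Gamma(\theta)=6\ip{\rho}{\Psi^{-1}(\theta)}$. To expand it, pair \eqref{eq_psi} with $\rho$. Since $K\rho=2\rho$ and $\ip{\rho}{\al_i}\al_i^\vee=\al_i$, we get
\[
h^2\ip{\rho}{\psi}''-2\ip{\rho}{\psi}=-\frac12\ip{\psi}{K\psi}+\cdots=-\frac12\sum_mm(m+1)\ip{c_m}{c_m}\,h^{2m+2}+\cdots,
\]
where the dots stand for terms of degree at least three in $c$. For $d=2m+2$, we have $d(d-1)-2=2m(2m+3)$. Hence
\[
\ip{\rho}{\Psi(c)}=\ip{\rho}{c}-\sum_m\frac{m+1}{4(2m+3)}\ip{c_m}{c_m}+O(|c|^3),
\]
and the expansion of $\Gamma$ follows.
\end{proof}

\subsection{Proof of the limit theorems}

\begin{proof}[Proof of Theorem \ref{thm_clt}]
By Brownian scaling, $Z^h$ has the law of $(hZ^1_{t/h^2})_{t\geq0}$, so we may take $h=1$. For small complex $\mu$ and $z\in C^-$ outside the walls, write
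\[
\cM e_\mu(z)=e^{-\ip{z}{\psi(\mu)}}g_\mu(z).
\]
By Lemma \ref{lem_factor}, $g_\mu(z+\nu)=g_\mu(z)$ for all $\nu\in\cS$. Since $\cS-\cS=Q^\vee$, the function $g_\mu$ takes all its values on a bounded subset of $C^-$ independent of $\mu$. By Corollary \ref{cor_positive}, it follows that $g_\mu\to1$ uniformly as $\mu\to0$.

Let $\theta\in E$ be small. By Proposition \ref{prop_gamma}, we can choose $\mu$ with $\psi(\mu)=\theta$, in such a way that $\mu\to0$ as $\theta\to0$. Theorem \ref{thm_main}(2) gives
\[
\EE\big[e^{-\ip{\theta}{Z_t}}g_\mu(Z_t)\big]=\EE\big[e^{\ip{\mu}{B_t}}\big]=e^{t\Gamma(\theta)} .
\]
Therefore
\begin{equation}\label{eq_mgf}
\EE\big[e^{-\ip{\theta}{Z_t}}\big]=(1+o(1))\,e^{t\Gamma(\theta)}\qquad\text{as }\theta\to0,\text{ uniformly in }t>0 .
\end{equation}
Replace $\theta$ by $\theta/\sqrt t$ and use the expansion of $\Gamma$. The Laplace transform of $(Z_t+6t\rho)/\sqrt t$ then converges to that of the stated Gaussian law, which proves (2).

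By \eqref{eq_mgf} and the exponential Markov inequality, $\mathbb P(|Z_t/t+6\rho|>\varepsilon)$ decays exponentially in $t$ for every $\varepsilon>0$. So $Z_t/t\to-6\rho$ almost surely along the integers. Since no wall is met twice, $\ip{\al}{Z_t}$ cannot increase by more than $1$ over any time interval when $\al>0$, and the convergence extends to real times. Finally, $\ell(w_t)$ counts the walls separating $Z_t$ from $C$. It thus equals $-\ip{2\rho}{Z_t}+O(1)$, which completes the proof of (1).
\end{proof}

\begin{rem}
By \eqref{eq_mgf}, $\Gamma$ is the limiting cumulant generating function of $-Z^1_t$ near the origin. All its Taylor coefficients can be computed recursively from \eqref{eq_psi}. By scaling, Theorem \ref{thm_clt} also describes the limit $h\to0$ at a fixed time $T$: the vector $Z^h_T+6T\rho/h$ converges in law to a Gaussian vector, without any normalisation.
\end{rem}

\begin{thebibliography}{99}

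\bibitem{AALP} E.~Aas, A.~Ayyer, S.~Linusson and S.~Potka, Limiting directions for random walks in classical affine Weyl groups, arXiv:2004.13399.

\bibitem{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, Schubert cells and cohomology of the spaces $G/P$, \emph{Russian Math. Surveys} 28 (1973), 1--26.

\bibitem{BFM} R.~Bezrukavnikov, M.~Finkelberg and I.~Mirkovi\'c, Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices, \emph{Compos. Math.} 141 (2005), 746--768.

\bibitem{BBO1} P.~Biane, P.~Bougerol and N.~O'Connell, Littelmann paths and Brownian paths, \emph{Duke Math. J.} 130 (2005), 127--167.

\bibitem{BBO2} P.~Biane, P.~Bougerol and N.~O'Connell, Continuous crystal and Duistermaat--Heckman measure for Coxeter groups, \emph{Adv. Math.} 221 (2009), 1522--1583.

\bibitem{Bil} S.~Billey, Kostant polynomials and the cohomology ring for $G/B$, \emph{Duke Math. J.} 96 (1999), 205--224.

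\bibitem{BD} P.~Bougerol and M.~Defosseux, Pitman transforms and Brownian motion in the interval viewed as an affine alcove, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022), 429--472.

\bibitem{DJM} C.~Defant, P.~Jiradilok and E.~Mossel, Random subwords and billiard walks in affine Weyl groups, arXiv:2501.11095.

\bibitem{Def} M.~Defosseux, Brownian paths in an alcove and the Littelmann path model, arXiv:2103.15656.

\bibitem{DH} M.~Defosseux and C.~Herent, A converse to Pitman's theorem for a space-time Brownian motion in a type $A_1^1$ Weyl chamber, arXiv:2211.03439.

\bibitem{GL} T.~Gerber and C.~Lecouvey, Duality and bicrystals on infinite binary matrices, \emph{Ann. Inst. Henri Poincar\'e D} 10 (2023), 715--779.

\bibitem{Gut} E.~Gutkin, Integrable systems with delta-potential, \emph{Duke Math. J.} 49 (1982), 1--21.

\bibitem{Hum} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

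\bibitem{Jos1} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem{Jos2} A.~Joseph, A decomposition theorem for Demazure crystals, \emph{J. Algebra} 265 (2003), 562--578.

\bibitem{Kas1} M.~Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} 71 (1993), 839--858.

\bibitem{Kas2} M.~Kashiwara, Similarity of crystal bases, \emph{Contemp. Math.} 194 (1996), 177--186.

\bibitem{Kos1} B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, \emph{Amer. J. Math.} 81 (1959), 973--1032.

\bibitem{Kos2} B.~Kostant, The solution to a generalized Toda lattice and representation theory, \emph{Adv. Math.} 34 (1979), 195--338.

\bibitem{KK} B.~Kostant and S.~Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$, \emph{Adv. Math.} 62 (1986), 187--237.

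\bibitem{LLM} V.~Lakshmibai, P.~Littelmann and P.~Magyar, Standard monomial theory for Bott--Samelson varieties, \emph{Compos. Math.} 130 (2002), 293--318.

\bibitem{Lam} T.~Lam, The shape of a random affine Weyl group element and random core partitions, \emph{Ann. Probab.} 43 (2015), 1643--1662.

\bibitem{LS1} T.~Lam and M.~Shimozono, Dual graded graphs for Kac--Moody algebras, \emph{Algebra Number Theory} 1 (2007), 451--488.

\bibitem{LS2} T.~Lam and M.~Shimozono, Quantum cohomology of $G/P$ and homology of affine Grassmannian, \emph{Acta Math.} 204 (2010), 49--90.

\bibitem{LLP} C.~Lecouvey, E.~Lesigne and M.~Peign\'e, Random walks in Weyl chambers and crystals, \emph{Proc. Lond. Math. Soc.} 104 (2012), 323--358.

\bibitem{Lit} P.~Littelmann, Paths and root operators in representation theory, \emph{Ann. of Math.} 142 (1995), 499--525.

\bibitem{Nao} K.~Naoi, Weyl modules, Demazure modules and finite-dimensional representations of non-simply laced type, \emph{Adv. Math.} 229 (2012), 875--934.

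\bibitem{Pit} J.~W.~Pitman, One-dimensional Brownian motion and the three-dimensional Bessel process, \emph{Adv. in Appl. Probab.} 7 (1975), 511--526.

\end{thebibliography}

\end{document}
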